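\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
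\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\HH}{\mathbb{H}}

\title{Frobenius height of prismatic cohomology via normalized cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Li bounded the Frobenius height of the higher direct images of a prismatic $F$-crystal along a smooth proper morphism, and equipped them with Verschiebung operators. We give a short proof of their theorem. It rests on the observation that Frobenius is divisible by $I^q$ in degree $q$ of the normalized \v{C}ech--Alexander complex, and it uses neither $F$-gauges nor the Nygaard filtration.
\end{abstract}

\maketitle
\tableofcontents

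\section{Introduction}

\subsection*{Background and main result}
Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ whose residue field $k$ is perfect. Prismatic $F$-crystals are the natural coefficients for the prismatic cohomology of Bhatt--Scholze \cite{BS22}. On a smooth formal $\cO_K$-scheme, the coherent $\cI$-torsionfree ones account for all crystalline $\mathbb{Z}_p$-local systems, by \cite{BS23}, \cite{DLMS} and \cite{GR24}.

The purpose of this article is to reprove the following result of Guo and Li \cite[Theorem 1.1]{GL}. The terminology is recalled in Section \ref{sec crystals}.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ and $Y$ be smooth $p$-adic formal $\cO_K$-schemes, and let $f\colon X\to Y$ be smooth and proper of relative equidimension $n$. Let $\cE$ be a coherent $\cI$-torsionfree $F$-crystal on $X$ of height in $[a,b]$. For $i\geq 0$, put
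\[
\cH=R^if_{\Prism,*}\cE,\qquad a_i=a+\max\{0,i-n\},\qquad b_i=b+\min\{i,n\},
\]
and let $\varphi_i\colon \varphi^*\cH\to \cI^{a}\otimes\cH$ be the map induced by the Frobenius of $\cE$.
\begin{enumerate}
\item The pair $(\cH,\varphi_i)$ is a coherent $F$-crystal on $Y$, and its $\cI$-torsionfree quotient has height in $[a_i,b_i]$.
\item There is a map of crystals $\psi_i\colon \cI^{b_i}\otimes\cH\to\varphi^*\cH$ such that $\varphi_i\circ\psi_i$ and $\psi_i\circ(\cI^{b_i-a}\otimes\varphi_i)$ are both induced by the inclusion $\cI^{b_i-a}\subset\cO_\Prism$.
\end{enumerate}
\end{theorem}

The crystal $\cH$ in (2) may have torsion. Restricting $\psi_i$ along $\cI^{b+i}\subset\cI^{b_i}$ gives a Verschiebung in the form stated in \cite{GL}.

For $\cE=\cO_\Prism$, the theorem goes back to \cite[\S 15]{BS22}, where the tool is the Nygaard filtration. Guo and Li extend that method. They promote $\cE$ to an $F$-gauge by quasi-syntomic descent, analyze its graded pieces through a weight filtration, and prove completeness of the filtration by a descendability argument. That $\varphi_i$ is an isogeny had been shown by Guo--Reinecke \cite[\S 8]{GR24} using Poincar\'e duality. They also record an argument of Bhatt that reduces this to constant coefficients; as noted in \cite[\S 3.1]{GL}, it yields the upper bound $b+n$.

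Over special base prisms one can instead compute with de Rham-type complexes. See Ogus \cite[Theorem 5.1.6, Proposition 6.5.3]{Ogus} for crystalline prisms, and Morrow--Tsuji \cite{MT} and Tsuji \cite{Tsuji} for prisms over the $q$-de Rham prism. A related result with $\cI$ inverted appears in \cite[\S 6]{Pen}. The proof below has the same concrete character, but it works directly over Breuil--Kisin prisms and needs no de Rham-type model of prismatic cohomology.

\subsection*{Constructions}
Let $A$ be a Breuil--Kisin prism of $Y$, and let $U\subset X$ be a small affine open over $\Spf(\overline A)$. The prismatic cohomology of $U/A$ is computed by the \v{C}ech nerve $D^\bullet$ of a smooth lift of $U$, or of a coproduct of several lifts. Let $\Lambda^q\subset D^q$ consist of the normalized cochains.

\begin{theorem}[= Theorem \ref{divisibility}]\label{intro div}
We have $\varphi(\Lambda^q)\subset I^q\Lambda^q$ for all $q\geq 0$.
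\end{theorem}

Thus $\Lambda$ behaves like a de Rham complex, on which a lift of Frobenius is divisible by $p^q$ in degree $q$. In particular, Frobenius factors through the d\'ecalage $\eta_I$ at the level of complexes, functorially and with coefficients.

\subsection*{Properties}
The factorization just obtained is a quasi-isomorphism.

\begin{theorem}[= Theorem \ref{decalage}]\label{intro dec}
Frobenius induces an isomorphism
\[
\varphi_A^*R\Gamma((U/A)_\Prism,\cE)\simeq L\eta_I\,R\Gamma((U/A)_\Prism,\varphi^*\cE).
\]
\end{theorem}

Modulo $I$, a finite d\'evissage reduces this to the Cartier isomorphism. In Section \ref{sec height} we deduce Theorem \ref{main} from the inclusions $\cI^b\cE\subset\varphi^*\cE\subset\cI^a\cE$ and two formal properties of $\eta_I$ proved in Section \ref{sec algebra}.

\subsection*{Byproducts and comments}
We end the overview with the prerequisites and the sources of the argument.

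\begin{remark}[Prerequisites]
From prismatic theory we use prismatic envelopes, flat descent, the Hodge--Tate comparison for the structure sheaf, and the finiteness theorem that defines $\cH$ as a crystal (Fact \ref{finiteness}). None of these statements concerns the Frobenius on cohomology. We use no result of \cite{GL}, and we do not reprove its results on $F$-gauges. Nor do we assume the case of constant coefficients: for $\cE=\cO_\Prism$, Theorem \ref{intro dec} reproves the $L\eta_I$-isomorphism of \cite[Theorem 15.3]{BS22} for $U/A$.
\end{remark}

\begin{remark}[Sources]
Describing Frobenius by d\'ecalage, and extracting a Verschiebung from that description, is the idea of Berthelot--Ogus \cite[\S 8]{BO}; it is used for prisms in \cite[\S 15]{BS22}. The comparison modulo $I$ in Theorem \ref{decalage} is modelled on the comparison of nilpotent Higgs complexes with de Rham complexes in \cite{OV} and \cite{Ogus}. The case $q=1$ of Theorem \ref{intro div} reflects the known fact that Frobenius on the Hodge--Tate locus factors through the underlying scheme; compare \cite[Construction 7.17]{Bhatt} and the divided power computations of \cite{Tian}. What appears to be new is the passage to normalized cochains of all degrees, which takes the place of the Nygaard filtration.
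\end{remark}

\subsection*{Notation and conventions}
Prisms are bounded and are denoted by their underlying rings. The ideal is always called $I$, and $\overline D=D/I$. For a complex with $I$-torsionfree terms, reduction modulo $I$ is termwise. ``Complete'' means derived $(p,I)$-complete, and ``completely flat'' means $(p,I)$-completely flat. We freely use derived Nakayama, and the stability of complete modules under kernels, cokernels and products.

Fix a uniformizer $\pi$ with Eisenstein polynomial $\xi$ of degree $e$. Let $\fS=W(k)[\![u]\!]$ be the prism with $\varphi(u)=u^p$ and $I=(\xi)$. Since $\xi=u^e+p\cdot(\text{unit})$, we have $(p,\xi)=(p,u^e)$ and
\begin{equation}\label{phi xi}
\varphi^m(\xi)\equiv p\cdot(\text{unit})\pmod{\xi}\qquad\text{for all }m\geq 1.
\end{equation}

\section{D\'ecalage and differential graded algebra}\label{sec algebra}
This section contains the homological algebra that we need. No prisms appear in it.

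\subsection{D\'ecalage}
Let $A$ be a ring and $I=(\xi)$, with $\xi$ a nonzerodivisor. For a complex $L$ of $\xi$-torsionfree $A$-modules in degrees $\geq 0$, define a subcomplex $\eta L\subset L$ by
\[
(\eta L)^q=\{x\in I^qL^q : \partial x\in I^{q+1}L^{q+1}\}.
\]
As $(\eta L)^q\cong\ker(L^q\to L^{q+1}/\xi)$, this operation commutes with flat base change and preserves completeness of the terms.

\begin{fact}[{\cite[Lemma 6.4, Proposition 6.12]{BMS}}]\label{eta facts}
\leavevmode
\begin{enumerate}
\item There are natural isomorphisms $H^q(\eta L)\cong H^q(L)/H^q(L)[\xi]$. In particular, $\eta$ preserves quasi-isomorphisms.
\item The rule $\xi^qx\mapsto[x]$ defines a quasi-isomorphism $\eta L/\xi\to(H^\bullet(L/\xi),\beta)$, where $\beta[x]=[\xi^{-1}\partial x]$ is the Bockstein differential.
\end{enumerate}
\end{fact}

In the next lemma, $L$ is a double complex $L_0\to L_1\to\cdots$ with finitely many columns, each as above. We apply $\eta$, $\tau^{\leq s}$ and $H^q$ to each column, and write $\HH^i$ for the cohomology of the total complex.

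\begin{lemma}\label{formal bounds}
Fix $i,n\geq 0$, and put $j=\min\{i,n\}$ and $l=\max\{0,i-n\}$. Let $\iota\colon\HH^i(\eta L)\to\HH^i(L)$ be induced by the inclusion.
\begin{enumerate}
\item Suppose that $H^q(L_r)=0$ for all $q>n$ and all $r$. Then there is a natural map $V\colon I^j\otimes\HH^i(L)\to\HH^i(\eta L)$ such that $\iota\circ V$ and $V\circ(I^j\otimes\iota)$ are the multiplication maps.
\item Suppose that for every $q$, the complex $H^q(L_\bullet/\xi)$ has no cohomology in degrees $>n$. Then the image of $\iota$ lies in $I^l\,\HH^i(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\HH^i(\tau^{\leq j}L)=\HH^i(L)$ and $\HH^i(\tau^{\leq j}\eta L)=\HH^i(\eta L)$. For $j=i$ this holds for degree reasons, and for $j=n$ it follows from the hypothesis and Fact \ref{eta facts}(1). Multiplication maps $I^j\otimes\tau^{\leq j}L$ into $\tau^{\leq j}\eta L$, and we let $V$ be the induced map. Both identities already hold on the truncated complexes.

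(2) Put $F^s=\eta L\cap I^sL$, so that $F^0=\eta L$. In each column, $F^s$ equals $I^sL$ in degrees $<s$ and $\eta L$ in degrees $\geq s$. Division by $\xi^s$ therefore identifies $F^s/F^{s+1}$ with $\tau^{\leq s}(L/\xi)$. By the hypothesis, $\HH^i(F^s/F^{s+1})=0$ when $i>n+s$, and hence for $0\leq s<l$. So $\HH^i(F^l)\to\HH^i(\eta L)$ is surjective. As $F^l\subset I^lL$, the claim follows.
\end{proof}

\begin{lemma}\label{eta base change}
Let $A\to C$ be flat. Let $L$ and $L_C$ be complexes as above over $A$ and $C$, where $L_C$ has complete terms. Assume that each $H^q(L/\xi)$ has bounded $p$-power torsion. If a map $L\otimes_AC\to L_C$ exhibits its target as the completion of its source, then so does $\eta L\otimes_AC\to\eta L_C$.
\end{lemma}

\begin{proof}
The modules $H^q((L\otimes_AC)/\xi)$ have bounded $p$-power torsion, so their derived $p$-completions lie in degree $0$. These completions are therefore the modules $H^q(L_C/\xi)$. Hence the map of Bockstein complexes is a quasi-isomorphism after derived reduction modulo $p$. By Fact \ref{eta facts}(2), so is $\eta(L\otimes_AC)/\xi\to\eta L_C/\xi$. This suffices, since $\eta L_C$ is complete.
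\end{proof}

\subsection{Connections over a differential graded algebra}\label{sec connections}
Let $\Gamma$ be an associative differential graded algebra in degrees $\geq 0$. Assume that $\Gamma^0$ is commutative and Noetherian, and that each $\Gamma^q$ is a flat left $\Gamma^0$-module.

\begin{definition}
A \emph{$\Gamma$-connection} is a finite $\Gamma^0$-module $N$ with a differential that makes $N\otimes_{\Gamma^0}\Gamma$ a right differential graded $\Gamma$-module. The differential is determined by its degree zero part $\nabla\colon N\to N\otimes_{\Gamma^0}\Gamma^1$, through
\[
\partial(x\otimes\omega)=\nabla(x)\cdot\omega+x\otimes\partial\omega .
\]
We call $N$ \emph{unipotent} if it has a finite filtration by $\nabla$-stable submodules with $\nabla=0$ on each graded piece.
\end{definition}

By flatness, $\nabla$-stable submodules are closed under finite sums and intersections, and subquotients of unipotent connections are unipotent. A map $\gamma\colon\Gamma\to\Omega$ of differential graded algebras gives a complex $N\otimes_{\Gamma^0}\Omega=(N\otimes_{\Gamma^0}\Gamma)\otimes_\Gamma\Omega$ and a chain map $1\otimes\gamma$ into it.

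The following lemma will handle the case $\nabla=0$.

\begin{lemma}\label{universal coefficients}
Let $R$ be a regular Noetherian ring, and let $Q$ be a complex of flat $R$-modules with flat cohomology. Then $N\otimes_RH^q(Q)=H^q(N\otimes_RQ)$ for every finite $R$-module $N$.
\end{lemma}

\begin{proof}
We induct on the projective dimension of $N$, the projective case being clear. Choose an exact sequence $0\to N_1\to N_0\to N\to 0$ with $N_0$ finite free. By induction and flatness of $H^q(Q)$, the maps $H^q(N_1\otimes Q)\to H^q(N_0\otimes Q)$ are injective with cokernel $N\otimes H^q(Q)$. Now use the long exact sequence.
\end{proof}

\section{Coherent prismatic $F$-crystals}\label{sec crystals}
In this section we recall the objects that occur in Theorem \ref{main}. All of the material is known.

\subsection{Lifts and their coproducts}
A \emph{chart} over a prism $C$ is an affine formal scheme $U=\Spf(R)$ with a $p$-completely \'etale map $\overline C\langle T_1,\dots,T_n\rangle\to R$. Its \emph{lift} is the unique complete and completely \'etale $C[T_1,\dots,T_n]^\wedge$-algebra $B$ with $B/I=R$. The $\delta$-structure determined by $\delta(T_\nu)=0$ (see \cite[Lemma 2.18]{BS22}) makes $B$ an object of $(U/C)_\Prism$. The relative Frobenius $B\widehat\otimes_{C,\varphi}C\to B$ is free of rank $p^n$, as one checks modulo $(p,I)$.

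\begin{lemma}\label{coproducts}
For every $D\in(U/C)_\Prism$, the coproduct $B\sqcup D$ of prisms over $U/C$ exists. It is completely faithfully flat over $D$, and it commutes with base change in $C$.
\end{lemma}

\begin{proof}
The coproduct is the prismatic envelope of the surjection $B\widehat\otimes_CD\to\overline D$, whose source is a completely smooth $\delta$-algebra over $D$. Such an envelope exists, is completely flat over $D$, and commutes with base change \cite[Proposition 3.13, Example 3.14]{BS22}.

For faithfulness, take a map from $D/(p,I)$ to a perfect field $\kappa$. The maps $D\to\kappa$ and $B\to R\to\overline D\to\kappa$ lift uniquely to $\delta$-maps into $W(\kappa)$. Together they give a map of prisms $B\sqcup D\to(W(\kappa),(p))$ lying over the given point.
\end{proof}

Let $X$ be smooth over $\cO_K$. By a \emph{Breuil--Kisin prism} of $X$ we mean the lift $B$ of a chart over $\fS$ on an affine open $U\subset X$. The ring $B$ is regular and Noetherian, and the Frobenius maps of $B$ and $B/u$ are finite free. The lift of a chart over a Breuil--Kisin prism is again a Breuil--Kisin prism.

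Let $D\in U_\Prism$. The proof above, applied to the map $D[u]^\wedge\to\overline D$ sending $u$ to $\pi$, produces the coproduct of $\fS$ and $D$ over $\cO_K$. Applying Lemma \ref{coproducts} to it with $C=\fS$, we see that the absolute coproduct of $B$ and $D$ over $U$ exists and is completely faithfully flat over $D$. Thus Breuil--Kisin prisms cover the final object of the topos of $X_\Prism$, and their coproducts are flat in the following sense.

\begin{definition}
A prism $D\in X_\Prism$ is \emph{flat} if it receives a completely flat map $B\to D$ from a Breuil--Kisin prism of $X$.
\end{definition}

Since $B$ is Noetherian and $D$ is classically complete, such a map is flat in the ordinary sense \cite[Tag 0912]{Sta}. In particular $\overline D$ is $p$-torsionfree.

\subsection{Crystals and their heights}
By a \emph{crystal} we mean a crystal in perfect complexes on $X_\Prism$. An \emph{$F$-crystal} is a crystal $\cE$ with an isomorphism $\varphi_\cE\colon\varphi^*\cE[1/\cI]\simeq\cE[1/\cI]$.

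\begin{definition}
A crystal is \emph{coherent} if its values on Breuil--Kisin prisms lie in degree $0$. It is \emph{$\cI$-torsionfree} if moreover these values have no $I$-torsion. An $\cI$-torsionfree $F$-crystal has \emph{height in $[a,b]$}, where $a\leq b$, if $\cI^b\cE\subset\varphi_\cE(\varphi^*\cE)\subset\cI^a\cE$ on Breuil--Kisin prisms.
\end{definition}

These are the notions of \cite[\S 3.1]{GL}, tested on our covering family of prisms. Perfect complexes satisfy completely faithfully flat descent \cite[Theorem 2.2]{BS23}, and finite modules over a regular ring are perfect. It follows that every crystal $\cF$ has coherent cohomology crystals, whose values on a flat prism $D$ are the modules $H^i(\cF(D))$. It also follows that a natural map between the values of two coherent crystals on flat prisms defines a map of crystals.

\begin{fact}[{\cite[Corollary 5.16]{GR24}}]\label{finiteness}
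Let $f\colon X\to Y$ be a smooth proper map of smooth formal $\cO_K$-schemes, and let $\cF$ be a crystal on $X$. Then $C\mapsto R\Gamma((X_{\overline C}/C)_\Prism,\cF)$ is a crystal in perfect complexes on $Y$.
\end{fact}

This crystal is $Rf_{\Prism,*}\cF$, and $R^if_{\Prism,*}\cF$ is its $i$-th cohomology crystal.

The next lemma is a weak form of \cite[Proposition 4.13]{DLMS}; compare \cite[Proposition 4.3]{BMS}. We include a proof for convenience.

\begin{lemma}\label{torsion}
Let $B$ be a Breuil--Kisin prism, and let $M$ be a finite $B$-module with $\varphi^*M[1/\xi]\cong M[1/\xi]$. Then $\varphi^*(M[\xi^\infty])=(\varphi^*M)[\xi^\infty]$.
\end{lemma}

\begin{proof}
We may assume that $\Spf(\overline B)$ is connected, so that $B$, $B/u$ and $B/(p,u)$ are domains. As $\varphi$ is finite free, $\varphi^*(M_{\mathrm{tor}})=(\varphi^*M)_{\mathrm{tor}}$ and $\varphi^*(M[\xi^\infty])=(\varphi^*M)[\varphi(\xi)^\infty]$. Since $\varphi(\xi)\equiv\xi^p$ modulo $p$, it suffices to show that the annihilator $\fa\neq 0$ of $M_{\mathrm{tor}}$ contains a power of $p$. The hypothesis gives
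\[
\varphi(\fa)B[1/\xi]=\fa B[1/\xi].\tag{$\ast$}
\]

Comparing $u$-adic orders in $(\ast)$ shows that $\fa\not\subset uB$. Let $\fb$ be the $p$-saturation of the image of $\fa$ in $B/u$. By $(\ast)$ and the flatness of $\varphi$ on $B/u$, the ideal $\fb$ is generated by $\varphi(\fb)$. Its image in $B/(p,u)$ is thus nonzero and contained in its own square, so it is the unit ideal. Hence $\fb=(1)$, and $\fa$ contains an element $g\equiv p^r \pmod u$ for some $r$.

Let $Z$ be the set of primes containing $\fa$ but not $p$. We must show that $Z$ is empty. By \eqref{phi xi}, each $\fp\in Z$ contains $\varphi^m(\xi)$ for at most one $m\geq 0$. There is such an $m$: otherwise $(\ast)$ gives $\varphi^m(\fa)\subset\fp$ for all $m$ by induction, and then $p^r=\lim_m\varphi^m(g)\in\fp$. Only finitely many exponents $m$ occur, because $Z$ has finitely many minimal elements.

If $Z$ is nonempty, choose $\fp\in Z$ with the largest exponent $m$, and a prime $\fq$ with $\varphi^{-1}(\fq)=\fp$. Then $\fq$ contains $\varphi(\fa)$ and $\varphi^{m+1}(\xi)$ but not $p$, so it does not contain $\xi$. By $(\ast)$ we get $\fq\in Z$, contradicting the choice of $m$.
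\end{proof}

By the lemma, the $\cI$-torsionfree quotient of a coherent $F$-crystal is again an $F$-crystal. Moreover, if $\cE$ is $\cI$-torsionfree of height in $[a,b]$, then $\varphi^*\cE$ is $\cI$-torsionfree. So for every flat prism $D$, the map $\varphi_\cE$ gives natural inclusions
\begin{equation}\label{sandwich}
I^b\cE(D)\subset(\varphi^*\cE)(D)\subset I^a\cE(D)\qquad\text{inside }\cE(D)[1/I].
\end{equation}

\section{Relative \v{C}ech--Alexander complexes and Frobenius}
We now prove Theorems \ref{intro div} and \ref{intro dec}. The following setting is fixed throughout the section.

\begin{situation}\label{local situation}
Let $f$ and $\cE$ be as in Theorem \ref{main}, with $Y$ affine. Let $U\subset X$ be an affine open, equipped with a finite nonempty family of \'etale $Y$-maps $U\to\mathbb{A}^n_Y$. Let $C\in Y_\Prism$ be a flat prism. Each map of the family makes $U_{\overline C}=\Spf(R)$ a chart over $C$, and the lift of this chart is a flat prism of $X$. Let $D$ be the coproduct of these lifts in $(U_{\overline C}/C)_\Prism$, and let $D^\bullet$ be the \v{C}ech nerve of $D$.
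\end{situation}

By Lemma \ref{coproducts}, every $D^q$ is a flat prism and $D$ covers the final object. So for a coherent crystal $\cF$ on $X$, the cosimplicial module $\cF(D^\bullet)$ computes $R\Gamma((U_{\overline C}/C)_\Prism,\cF)$. In proofs we choose a map $\fS\to C$ and write $I=(\xi)$.

\subsection{Divisibility of Frobenius}

\begin{construction}\label{cochains}
The normalization of a cosimplicial module is the subcomplex of cochains killed by all codegeneracies. It is a functorial direct summand with the same cohomology. Let
\[
\Lambda,\qquad P,\qquad L
\]
be the normalizations of $D^\bullet$, $\cE(D^\bullet)$ and $(\varphi^*\cE)(D^\bullet)$, respectively. The Alexander--Whitney product makes $\Lambda$ a differential graded $C$-algebra, and makes $P$ and $L$ right differential graded $\Lambda$-modules.

View $D^q$ as a $D$-module through the vertex $0$. The Dold--Kan decomposition $D^q=\Lambda^q\oplus\sum_{\nu\geq1}\partial^\nu D^{q-1}$ involves only cosimplicial operators that preserve this vertex. It is therefore $D$-linear, and the crystal property gives
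\[
P=\cE(D)\otimes_D\Lambda,\qquad L=\cE(D)\otimes_{D,\varphi}\Lambda .
\]
The tautological map $\cE\to\varphi^*\cE$ induces the $\varphi_C$-semilinear chain map $\phi=1\otimes\varphi\colon P\to L$. These objects are functorial in $C$, and also for shrinking $U$ and enlarging the family of \'etale maps.
\end{construction}

\begin{lemma}\label{endomorphisms}
Let $g$ be an endomorphism of $D$ in $(U_{\overline C}/C)_\Prism$. Then $\varphi(g(x))\equiv\varphi(x)\pmod I$ for all $x\in D$.
\end{lemma}

\begin{proof}
Consider the $C$-subalgebra
\[
\Sigma=\{x\in D:\varphi^m(g(x))\equiv\varphi^m(x)\bmod I\ \text{ for all }m\geq1\}.
\]
It contains the image of each of the lifts $B$. Indeed, this image is stable under $\varphi$, and $g$ is the identity on the image of $B/I=R$ in $\overline D$.

By \eqref{phi xi}, the elements $p$ and $\varphi^m(\xi)$, for $m\geq 1$, are nonzerodivisors on $\overline D$. Hence $x\in\Sigma$ whenever $px\in\Sigma$ or $\xi x\in\Sigma$. As $\Sigma$ is stable under $\varphi$, it follows that $\Sigma$ is stable under $\delta$. It also follows that $\Sigma/\xi\to\overline D$ is injective. Finally, $\Sigma$ is complete: it is the kernel of a $C$-linear map $D\to\prod_{m\geq1}\overline D$ of complete modules, where $C$ acts on the $m$-th factor through $\varphi^m$.

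Thus $(\Sigma,(\xi))$ is a bounded prism. The maps $R\to\Sigma/\xi$ coming from the different lifts coincide, since they do so in $\overline D$. By the universal property of the coproduct, the identity of $D$ factors through $\Sigma$. So $\Sigma=D$.
\end{proof}

\begin{theorem}\label{divisibility}
We have $\varphi(\Lambda^q)\subset I^q\Lambda^q$ for all $q\geq0$. Consequently $\phi(P)\subset\eta L$.
\end{theorem}

\begin{proof}
Let $\mu\colon D^1\to D$ be the codegeneracy, and put $J=\ker\mu=\Lambda^1$. The prism $D^1$ is itself a coproduct of lifts. Applying Lemma \ref{endomorphisms} to its endomorphism $\partial^0\circ\mu$ gives $\varphi(J)\subset ID^1$.

Now let $q\geq 1$. Since $D^q$ is the coproduct of $q+1$ copies of $D$, the edges $\{\nu-1,\nu\}\subset[q]$ identify it with the $q$-fold completed tensor product $D^1\widehat\otimes_D\cdots\widehat\otimes_DD^1$. Each of the $q$ codegeneracies applies $\mu$ to one factor, and the product of $x_1,\dots,x_q\in J$ in $\Lambda$ is $x_1\otimes\cdots\otimes x_q$.

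Reduce modulo $(p,\xi)^r$. The tensor product becomes an ordinary one. The sequence $0\to J\to D^1\to D\to0$ splits on either side, so it becomes an exact sequence of bimodules that are flat on either side. By induction on $q$, the intersection of the kernels of the codegeneracies is then $J\otimes\cdots\otimes J$. As $r$ is arbitrary, every element of $\Lambda^q$ is a $(p,\xi)$-adic limit of sums of products of $q$ elements of $J$.

The continuous map $\varphi$ sends such products into $I^qD^q$. This ideal is closed, because $D^q/\xi^q$ is complete and $p$-torsionfree, hence $p$-adically separated. So $\varphi(\Lambda^q)\subset\Lambda^q\cap I^qD^q=I^q\Lambda^q$. It follows that $\phi(P^q)\subset I^qL^q$ for all $q$. Being a chain map, $\phi$ lands in $\eta L$.
\end{proof}

\subsection{The d\'ecalage isomorphism}
In this subsection $C=A$ is a Breuil--Kisin prism. We write $(-)'$ for base change along the finite free map $\varphi_A$, and we put
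\[
A_0=A/(p,u),\qquad R_0=R/\pi,\qquad R_0'=R_0\otimes_{A_0,\varphi}A_0,\qquad \Omega^\bullet=\Omega^\bullet_{R/\overline A},
\]
the last being $p$-completed. We need the following two standard results.

\begin{fact}[Hodge--Tate comparison, {\cite[Theorems 4.11 and 6.3]{BS22}}]\label{HT}
The structure map $R\to H^0(\Lambda/\xi)$ extends to an isomorphism of differential graded algebras $(\Omega^\bullet,d)\cong(H^\bullet(\Lambda/\xi),\beta)$.
\end{fact}

\begin{fact}[Cartier isomorphism, {\cite[Theorem 7.2]{Katz}}]\label{Cartier}
Let $T_1,\dots,T_n$ be \'etale coordinates on $R_0$ over $A_0$. Through the relative Frobenius $R_0'\to R_0$, the cohomology of $\Omega^\bullet_{R_0/A_0}$ is the exterior algebra of the free $R_0'$-module on the classes of the forms $T_\nu^{p-1}dT_\nu$.
\end{fact}

Suppose for a moment that $D=B$ is a single lift. Then $\Lambda^q$ is a direct summand of the flat $B$-module $D^q$, so \S\ref{sec connections} applies, and $M=\cE(B)$ is a $\Lambda$-connection. The differential of $\Lambda/\xi$ is $R$-linear, since $D^\bullet/\xi$ is a cosimplicial $R$-algebra. In particular $\partial B\subset\xi\Lambda^1$.

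\begin{lemma}\label{unipotence}
The $\Lambda$-connection $M/\xi$ is unipotent.
\end{lemma}

\begin{proof}
The connection $N=\varphi_B^*M$ satisfies $\nabla N\subset\xi N\otimes\Lambda^1$, because $\varphi(\Lambda^1)$ and $\partial B$ lie in $\xi\Lambda^1$. So $\nabla=0$ on $N/\xi$. By \eqref{sandwich}, $N$ is a $\nabla$-stable submodule of $M[1/\xi]$ between $\xi^bM$ and $\xi^aM$. The $\nabla$-stable submodules $M_s=(M\cap\xi^{-s}N)+\xi M$ therefore increase from $M_{a-1}=\xi M$ to $M_b=M$. Each $M_s/M_{s-1}$ is a subquotient of $\xi^{-s}N/\xi^{-s+1}N\cong N/\xi$.
\end{proof}

\begin{theorem}\label{decalage}
In Situation \ref{local situation}, let $C=A$ be a Breuil--Kisin prism. Then the linearization $P'\to\eta L$ of $\phi$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
The map from one of the lifts $B$ to $D$ induces quasi-isomorphisms on $P$ and on $L$. By Fact \ref{eta facts}(1), we may thus assume that $D=B$. Let $\Phi\colon\Lambda'\to\Lambda$ be the linearization of $\varphi$. The map in question is
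\[
1\otimes\Phi\colon P'=M'\otimes_{B'}\Lambda'\longrightarrow\eta L\subset L=M'\otimes_{B'}\Lambda .
\]
Both $P'$ and $\eta L$ have complete terms. The terms are also $\xi$-torsionfree, since $M'$ embeds in $M'\otimes_{B'}B=\varphi_B^*M$. By derived Nakayama and Fact \ref{eta facts}(2), it suffices to show that $P'/\xi\to(H^\bullet(L/\xi),\beta)$ is a quasi-isomorphism.

\smallskip
\emph{Step 1: the Bockstein complex.}
By Theorem \ref{divisibility} and Fact \ref{HT}, we have a map of differential graded $A$-algebras
\[
\gamma\colon\Lambda'\longrightarrow\Omega^\bullet,\qquad\gamma(\omega)=[\xi^{-q}\Phi(\omega)]\quad\text{for }\omega\text{ of degree }q.
\]
For $x\in M'$ and $\omega\in\Lambda$, the differential of $L$ is given by
\[
\partial(x\otimes\omega)=(1\otimes\Phi)(\nabla x)\cdot\omega+x\otimes\partial\omega ,
\]
and the first summand is divisible by $\xi$. Hence $L/\xi=(M'\otimes_{B'}R)\otimes_R\Lambda/\xi$ with differential $1\otimes\partial$. As $R$ is regular, Lemma \ref{universal coefficients} gives
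\begin{equation}\label{HT with coefficients}
H^q(L/\xi)=M'\otimes_{B'}\Omega^q=M\otimes_{B,\varphi}\Omega^q .
\end{equation}
Dividing the formula for $\partial$ by $\xi$, we find
\[
\beta(x\otimes\omega)=(1\otimes\gamma)(\nabla x)\wedge\omega+x\otimes d\omega\qquad\text{for }\omega\in\Omega^\bullet .
\]
So the Bockstein complex is the base change of the connection $M'$ along $\gamma$, and our map is $1\otimes\gamma$.

For a $\Lambda'$-connection $N$ killed by $\xi$, put
\[
Q(N)=\mathrm{Cone}\big(1\otimes\gamma\colon N\otimes_{B'}\Lambda'\to N\otimes_{B'}\Omega^\bullet\big).
\]
The terms of $\Lambda'/\xi$ and $\Omega^\bullet$ are flat over $B'/\xi$, so $Q$ is an exact functor. We have to show that $Q(M'/\xi)$ is acyclic.

\smallskip
\emph{Step 2: d\'evissage.}
Let $N=M'/\xi$. As $Q(N)$ is complete, it is enough to show that $Q(N/p)$ and $Q(N[p])$ are acyclic. By \eqref{phi xi}, we have $N/p=N/\varphi(\xi)$ and $N[p]=N[\varphi(\xi)]$. The first is a quotient of $M'/\varphi(\xi)$. Multiplication by $\varphi(\xi)$, which is injective on $M'$, embeds the second in $\xi M'/\xi\varphi(\xi)M'\cong M'/\varphi(\xi)$.

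Now $M'/\varphi(\xi)=(M/\xi)'$ is unipotent by Lemma \ref{unipotence}. So $N/p$ and $N[p]$ are unipotent, and they are killed by $(p,\xi)=(p,u^e)$. We filter their graded pieces further by powers of $u$. It then remains to show that $Q(N_0)$ is acyclic when $N_0$ is a finite module over $B'/(p,u)=R_0'$ with $\nabla=0$.

In that case $Q(N_0)=N_0\otimes_{R_0'}\mathrm{Cone}(\gamma_0)$, where
\[
\gamma_0\colon\Lambda'/(p,u)\longrightarrow\Omega^\bullet_{R_0/A_0}
\]
is the reduction of $\gamma$. This is a map of complexes of flat modules over the regular ring $R_0'$. By Lemma \ref{universal coefficients}, we only need $\gamma_0$ to be a quasi-isomorphism.

\smallskip
\emph{Step 3: constant coefficients.}
The cocycle $\theta_\nu=\xi^{-1}\partial T_\nu\in\Lambda^1$ represents $dT_\nu$ modulo $\xi$. We have $\Lambda'/(p,u)=(R_0\otimes_R\Lambda/\xi)\otimes_{A_0,\varphi}A_0$, and $\varphi$ is flat on $A_0$. So by Fact \ref{HT} and Lemma \ref{universal coefficients}, the cohomology of $\Lambda'/(p,u)$ is the exterior algebra of the free $R_0'$-module on the classes of the $\theta_\nu\otimes1$.

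In degree $0$, the map $\gamma_0$ is the relative Frobenius. In degree $1$, we divide the identity $\varphi(\xi)\varphi(\theta_\nu)=\partial(T_\nu^p)$ by $\xi$ and obtain
\[
\varphi(\xi)\cdot\gamma(\theta_\nu\otimes1)=d(T_\nu^p)=p\,T_\nu^{p-1}dT_\nu\qquad\text{in }\Omega^1 .
\]
Since $\Omega^1$ is $p$-torsionfree, \eqref{phi xi} shows that $\gamma(\theta_\nu\otimes1)$ equals $T_\nu^{p-1}dT_\nu$ up to a unit of $\cO_K$. As $\gamma_0$ is multiplicative, it is a quasi-isomorphism by Fact \ref{Cartier}.
\end{proof}

\begin{corollary}\label{coherence}
There are coherent sheaves $\cG^q$ on $X_{\overline A}$ such that $H^q(L/\xi)=\Gamma(U_{\overline A},\cG^q)$, naturally in $U$ and in its family of \'etale maps. Moreover $H^q(L)=0$ for $q>n$.
\end{corollary}

\begin{proof}
The module $H^q(L/\xi)$ is the value at $U_{\overline A}$ of the presheaf
\[
U_1\longmapsto H^q\big((U_1/A)_\Prism,\ \varphi^*\cE\otimes^L\cO_\Prism/\cI\big).
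\]
Let $\cG^q$ be its sheafification. Formula \eqref{HT with coefficients} is compatible with restriction. So on the affine opens $U_1$ of a fixed chart, the presheaf is $U_1\mapsto M\otimes_{B,\varphi}\Omega^q(U_1)$, which is already a coherent sheaf. For $q>n$ the same formula gives $H^q(L)/\xi=0$, and so $H^q(L)=0$ by completeness.
\end{proof}

\section{Height of higher direct images}\label{sec height}
In this last section we glue the local complexes and deduce Theorem \ref{main}. We keep the notation of that theorem, and put $j=\min\{i,n\}$. Until the final proof, $Y$ is affine.

\begin{construction}\label{global complexes}
An \emph{atlas} is a finite ordered cover of $X$ by affine opens $U_\lambda$, each equipped with an \'etale $Y$-map to $\mathbb{A}^n_Y$. Fix an atlas and a flat prism $C\in Y_\Prism$.

For a nonempty set $S$ of indices, the affine open $U_S=\bigcap_{\lambda\in S}U_\lambda$ has a family of \'etale maps indexed by $S$. Construction \ref{cochains} gives complexes $P_S$ and $L_S$. Let $P_C$ and $L_C$ be the \v{C}ech double complexes whose $r$-th columns are $\prod_{|S|=r+1}P_S$ and $\prod_{|S|=r+1}L_S$. They are functorial in $C$, and Zariski descent gives $\HH^i(P_C)=\cH(C)$.

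By \eqref{sandwich} we have $I^bP_C\subset L_C\subset I^aP_C$. These inclusions induce maps
\[
I^b\otimes\cH(C)\xrightarrow{\ \rho\ }\HH^i(L_C)\xrightarrow{\ \sigma\ }I^a\otimes\cH(C).
\]
The Frobenius $\varphi_i$ is the linearization of $\sigma\circ\HH^i(\phi)$. By Theorem \ref{divisibility}, it factors as
\[
\varphi_i\colon\ \varphi_C^*\cH(C)\xrightarrow{\ \alpha_C\ }\HH^i(\eta L_C)\xrightarrow{\ \iota\ }\HH^i(L_C)\xrightarrow{\ \sigma\ }I^a\otimes\cH(C).
\]
\end{construction}

\begin{proposition}\label{global decalage}
For every flat prism $C$, the map $\alpha_C$ is an isomorphism, and the columns of $L_C$ have no cohomology in degrees $>n$.
\end{proposition}

\begin{proof}
For a Breuil--Kisin prism $A$, this follows from Theorem \ref{decalage}, Corollary \ref{coherence} and the flatness of $\varphi_A$. In that case the total complex of $\eta L_A$ is quasi-isomorphic to $\varphi_A^*\big(Rf_{\Prism,*}\cE(A)\big)$, so it is perfect by Fact \ref{finiteness}.

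In general, choose a flat map $A\to C$ from a Breuil--Kisin prism. By Lemma \ref{coproducts} and the crystal property, each column of $L_C$ is the completion of the corresponding column of $L_A\otimes_AC$. This gives the vanishing, as completion is right $t$-exact.

By Corollary \ref{coherence}, the torsion hypothesis of Lemma \ref{eta base change} holds for the columns of $L_A$. So the total complex of $\eta L_C$ is the completion of that of $\eta L_A\otimes_AC$. The latter is perfect over $C$, hence already complete. Therefore $\HH^i(\eta L_C)=\HH^i(\eta L_A)\otimes_AC$, and $\alpha_C=\alpha_A\otimes_AC$ is an isomorphism.
\end{proof}

\begin{proposition}\label{lower bound}
For a Breuil--Kisin prism $A$ of $Y$, the image of $\varphi_i$ lies in $I^{\max\{0,i-n\}}\cdot(I^a\otimes\cH(A))$.
\end{proposition}

\begin{proof}
It suffices to check the hypothesis of Lemma \ref{formal bounds}(2) for $L_A$. By Corollary \ref{coherence}, the complex $H^q(L_A/\xi)$ is the \v{C}ech complex of the coherent sheaf $\cG^q$ for an affine cover of $X_{\overline A}$. The sheaves $\cG^q/p$ and $\cG^q[p]$ are coherent on a proper $\overline A/p$-scheme with fibers of dimension $\leq n$. So they have no cohomology in degrees $>n$ \cite[Tag 02V7]{Sta}. The \v{C}ech complex of $\cG^q$ is complete, so it has the same vanishing by derived Nakayama.
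\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $Y$ is affine, and fix an atlas. For a flat prism $C$, Proposition \ref{global decalage} and Lemma \ref{formal bounds}(1) allow us to define
\[
\psi_i\colon\ I^{b+j}\otimes\cH(C)\xrightarrow{\ I^j\otimes\rho\ }I^j\otimes\HH^i(L_C)\xrightarrow{\ V\ }\HH^i(\eta L_C)\xrightarrow{\ \alpha_C^{-1}\ }\varphi_C^*\cH(C).
\]
These maps are natural in $C$ and involve no choice of generator of $I$. Hence they define a map of coherent crystals on $Y$.

To compute the composites, trivialize the powers of $I$ by a generator $\xi$. Then $\sigma\rho$ and $\rho\sigma$ are multiplication by $\xi^{b-a}$, while $\iota V$ and $V\iota$ are multiplication by $\xi^j$. Therefore
\[
\varphi_i\psi_i=\sigma\iota V\rho=\xi^{b_i-a},\qquad
\psi_i\varphi_i=\alpha_C^{-1}V\rho\sigma\iota\alpha_C=\xi^{b_i-a}.
\]

The map $\psi_i$ does not depend on the atlas. Indeed, the concatenation of two atlases is an atlas, and its double complexes project onto those of either one. The projections induce the identity of $\cH(C)$ and commute with $\rho$, $V$ and $\alpha_C$. The construction is also compatible with restriction to affine opens of $Y$. So for arbitrary $Y$ the local maps $\psi_i$ glue, and (2) follows.

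By (2), the map $\varphi_i$ becomes an isomorphism after inverting $\cI$. Thus the coherent crystal $\cH$ is an $F$-crystal, and by Lemma \ref{torsion} so is its $\cI$-torsionfree quotient $\cH^{\mathrm{tf}}$. The image of Frobenius in $\cH^{\mathrm{tf}}[1/\cI]$ contains $\cI^{b_i}\cH^{\mathrm{tf}}$, by the formula for $\varphi_i\psi_i$. It is contained in $\cI^{a_i}\cH^{\mathrm{tf}}$, by Proposition \ref{lower bound}. This proves (1).
\end{proof}

\end{document}
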